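# Optimal confidence sequences: two-sided coverage at the price of one side

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly which widths a confidence sequence for a Gaussian mean can guarantee. For arbitrary radii $r_n$, the largest simultaneous coverage achievable by any estimator is
$$P\Big(\max_{u\le 1/n}W(u)\le r_n\ \text{ for all } n\Big),$$
where $W$ is Brownian motion. This is a *one-sided* non-crossing probability. The sample mean is not optimal, but a one-line modification of it is. The same formula is the local asymptotic minimax bound in regular parametric and semiparametric models. We also show that, for almost every parameter, no estimator beats the law of the iterated logarithm in a regular model, or Kolmogorov's integral test in an exponential family. Finally, we find the optimal tail exponent for the coverage proportion of Fischer and Glynn.

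## 1. Introduction

Fischer and Glynn [6] asked how the conventional intervals $\bar X_k\pm zs_k/\sqrt k$ perform when judged along a whole sample path. They proved that the proportion of times $k\le n$ at which these intervals cover converges in law to
$$Z(1)=\int_0^1\mathbf 1\{|B(s)|\le z\sqrt s\}\,ds .$$
Behind their question lies a basic problem of anytime-valid inference. Given radii $r_n$, how large can
$$\inf_\theta P_\theta\big(|T_n-\theta|\le r_n\ \text{ for all } n\big)$$
be, and which estimators $T_n$ achieve the maximum?

### Previous results

*Constructions.* The standard confidence sequences with prescribed widths are centered at the sample mean and calibrated by a two-sided crossing probability. See Darling and Robbins [2], Robbins and Siegmund [12], and Howard, Ramdas, McAuliffe and Sekhon [8]. Large-sample versions appear in [12, 14]. Mathis and Waudby-Smith [10] recently calibrated centered intervals exactly, in the large-sample limit, on finite horizons.

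*Lower bounds.* Farrell's work on sequential tests [4] implies that widths of order $\sqrt{\log\log n/n}$ are necessary in exponential families. The best general bounds I know for the problem above are due to Duchi and Haque [3], and they are sharp up to constant factors. For a regular location family with Fisher information $I$, they show that coverage $1-\alpha$ forces
$$r_n\ge \tfrac12\sqrt{(1-\alpha)\log\log n/(In)}\quad\text{infinitely often.}\tag{1}$$
Ramdas, Ruf, Larsson and Koolen [11] study admissibility under set inclusion, which does not determine the achievable widths.

### The exact solution

Throughout, $B$ and $W$ are standard Brownian motions and $W^*(u)=\max_{[0,u]}W$. An estimator $T_n$ may use the data available at time $n$ and independent randomization.

Given centers $x_n$ and radii $r_n\in(0,\infty)$, put $\rho_n=\min_{k\le n}r_k$ and $d_n=\rho_{n-1}-\rho_n$. Define the **clipped** centers and intervals by
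$$y_1=x_1,\qquad y_n=\operatorname{median}(y_{n-1}-d_n,\ x_n,\ y_{n-1}+d_n),\qquad J_n=[y_n-\rho_n,\ y_n+\rho_n].\tag{2}$$
Thus $J_n$ is the subinterval of $J_{n-1}$ of radius $\rho_n$ whose center is closest to $x_n$.

In the Gaussian model we observe $S_n=\theta t_n+B(t_n)$ at finitely or infinitely many times $0<t_1<t_2<\cdots$, and $\bar X_n=S_n/t_n$. Independent $N(\theta,1)$ data correspond to $t_n=n$. Observations between the times $t_n$ add only independent Brownian bridges, which count as randomization.

**Theorem 1.** *In the Gaussian model, for every sequence of radii,*
$$\max_{(T_n)}\ \inf_{\theta\in\mathbb R}P_\theta\big(|T_n-\theta|\le r_n\ \ \forall n\big)=P\big(W^*(1/t_n)\le r_n\ \ \forall n\big).\tag{3}$$
*The intervals obtained by clipping $(\bar X_n)$ have exactly this simultaneous coverage under every $\theta$.*

The sample mean has coverage $P(|W(1/t_n)|\le r_n\ \forall n)$. With one look this equals (3), by the reflection principle. With any finite number $N\ge2$ of looks it is strictly smaller. The recursion (2) does not involve the horizon, so it is optimal for all horizons at once.

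**Corollary 2.** *Let the data be independent $N(\theta,1)$.*

*(a) Let $h>0$ be nonincreasing, with $P(B(t)\le th(t)\ \forall t\ge1)\ge1-\alpha$. Then clipping with $r_n=h(n)$ gives a two-sided confidence sequence of level $1-\alpha$. This applies to every one-sided mixture boundary, defined by*
$$\int_0^\infty e^{t(\gamma h(t)-\gamma^2/2)}\,\nu(d\gamma)=1/\alpha$$
*for a probability measure $\nu$ on $(0,\infty)$.*

*(b) With the O'Brien–Fleming radii $r_n=c\sqrt N/n$, $n\le N$, the optimal coverage is at least*
$$1-3\Phi(-c)+e^{4c^2}\Phi(-3c),$$
*and converges to this value as $N\to\infty$.*

By (a), the usual replacement of $\alpha$ by $\alpha/2$ is unnecessary. In (b), 95% coverage needs $c\approx2.07$. Centered intervals need $c\approx2.24$ in the limit, and a single look needs $1.96$. For a given final width, the extra data required for continuous monitoring therefore falls from about 31% to about 12%.

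### Regular models

Let $h:[1,\infty)\to(0,\infty)$ be continuous and nonincreasing. For $1<K\le\infty$ put
$$V_K(h)=P\big(W^*(1/t)\le h(t)\ \text{ for all real } t\in[1,K]\big).$$
We monitor the sample sizes $m\le n\le Km$ and let $m\to\infty$. The radii $R_{m,n}>0$ may depend on the first $n$ observations, provided that
$$\max_{m\le n\le Lm}\big|\sqrt m\,R_{m,n}/\sigma-h(n/m)\big|\to0\quad\text{in probability, for each finite }L\le K.\tag{R}$$

**Theorem 3.** *(a) Let the data be i.i.d. from a model $(P_u)$, with $u$ in a neighborhood of $0\in\mathbb R$. Suppose the model is differentiable in quadratic mean (DQM) at $0$, with Fisher information $I>0$. Let $\theta(P_u)=\theta(P_0)+au+o(u)$ with $a\neq0$, and set $\sigma=|a|/\sqrt I$. If (R) holds under $P_0$, then for all estimators and all $A_m\to\infty$,*
$$\limsup_{m\to\infty}\ \inf_{|u|\le A_m/\sqrt m}P_u\big(|T_{m,n}-\theta(P_u)|\le R_{m,n},\ m\le n\le Km\big)\le V_K(h).$$

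*(b) For arbitrary data, suppose that (R) holds and that the estimators $x_n$ satisfy*
$$\sqrt m\,(x_{\lfloor mt\rfloor}-\theta)/\sigma\Rightarrow B(t)/t\quad\text{in } D[1,L]\text{ for each finite }L\le K.$$
*If $K=\infty$, assume also that*
$$\lim_{L\to\infty}\limsup_m P\big(|x_n-\theta|>R_{m,n}\text{ for some }n>Lm\big)=0.\tag{T}$$
*Then the simultaneous coverage of the clipped intervals, started at $n=m$, tends to $V_K(h)$. The distribution of the data, $\theta$ and $\sigma$ may depend on $m$.*

*(c) In the setting of (b) with $K=\infty$, the unclipped intervals have limiting coverage at most $V_\infty(h)^2$.*

The functional limit theorem in (b) is the one assumed in [6]. Condition (T) concerns only the unclipped intervals. By (b) and (c), clipping turns any such 95% sequence into one with limiting coverage above 97.4%, with no increase in width.

Part (a) reaches semiparametric problems through one-dimensional submodels. For example, let $P_0$ have mean $\mu$ and variance $\sigma^2\in(0,\infty)$, and take $dP_u\propto(1+\tanh(u(x-\mu)))\,dP_0$. Then $a=I=\sigma^2$. For $K<\infty$, part (b) applies to the sample mean along every sequence $u_m\to0$. So the clipped sample mean is locally asymptotically minimax for the nonparametric mean.

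### Almost-sure limits

The next theorem holds pointwise in the parameter. Taking midpoints, it applies to confidence intervals with arbitrary data-dependent widths.

**Theorem 4.** *Let the data be i.i.d., and let $(T_n)$ be any real-valued estimators.*

*(a) Let $p_\theta(x)$ be jointly measurable densities indexed by an open set $\Theta\subset\mathbb R^d$. Suppose that at almost every $\theta$ the model is DQM with nonsingular information $I(\theta)$. Fix $v\in\mathbb R^d$. Then for almost every $\theta$, $P_\theta$-almost surely,*
$$\limsup_{n\to\infty}\sqrt{\frac n{2\log\log n}}\ |T_n-v^\top\theta|\ \ge\ \sqrt{v^\top I(\theta)^{-1}v}.$$

*(b) Let $p_\eta(x)=e^{\eta x-\Lambda(\eta)}$, with $\eta$ in an open interval, be an exponential family with mean $\mu=\Lambda'(\eta)$ and variance $\sigma^2=\Lambda''(\eta)>0$. Let $\psi\ge1$ be continuous and nondecreasing, with*
$$\int_1^\infty\psi(t)e^{-\psi(t)^2/2}\,\frac{dt}t=\infty .$$
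*Then for almost every $\eta$, $P_\eta$-almost surely, $|T_n-\mu|>\sigma\psi(n)/\sqrt n$ infinitely often.*

Part (a) replaces the constant $\frac12\sqrt{1-\alpha}$ in (1) by the sharp constant $\sqrt2$. Part (b) is an exact criterion: when the integral converges, the sample mean exceeds the bound only finitely often [5].

### The coverage proportion

For independent $N(\theta,1)$ data and $z>0$, let
$$p_n(\varepsilon)=\sup_{(T_k)}\inf_\theta P_\theta\Big(\frac1n\sum_{k\le n}\mathbf 1\{|T_k-\theta|\le z/\sqrt k\}\ge1-\varepsilon\Big).$$
Let $\lambda=\lambda(z)>0$ be the lowest Dirichlet eigenvalue of the Ornstein–Uhlenbeck operator $-\frac12(f''-xf')$ on $(-\infty,z)$.

**Theorem 5.** *As $\varepsilon\downarrow0$, both $\liminf_np_n(\varepsilon)$ and $\limsup_np_n(\varepsilon)$ equal $\varepsilon^{\lambda+o(1)}$. For the conventional intervals, $P(Z(1)\ge1-\varepsilon)\le\varepsilon^{2\lambda+o(1)}$.*

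### Method

A confidence sequence can be made nested without loss. Its center then has a limited budget of movement with which to chase the posterior mean, a time-changed Brownian motion. That bang-bang rules solve such steering problems is classical; see Beneš [1] and Ikeda and Watanabe [9]. We compute the value by the Tanaka-formula argument behind Lévy's theorem on reflected Brownian motion. Theorem 4(a) sums testing errors over scales, as in [3], and averages over the parameter, as in Le Cam's theorem on superefficiency.

We use Harris's inequality in the following form. Two decreasing events of a Brownian path are positively correlated, and an increasing and a decreasing event are negatively correlated.

## 2. Clipping and steering

**Lemma 6.** *The recursion (2) has the following properties.*

1. *$J_{n-1}\cap[x_n-r_n,x_n+r_n]\subset J_n\subset J_{n-1}$.*
2. *It commutes with translations, and $y_n$ is continuous in the centers and radii. For fixed radii, $|y_n-y_n'|\le\max_{k\le n}|x_k-x_k'|$.*
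3. *If $x_n=x$ for $i<n\le j$, then $y_j$ is the point nearest to $x$ within distance $\rho_i-\rho_j$ of $y_i$.*

*Proof.* Nestedness follows from $|y_n-y_{n-1}|\le d_n$. If $r_n\ge\rho_{n-1}$, then $J_n=J_{n-1}$. Otherwise $\rho_n=r_n$, and the first inclusion is trivial when $y_n=x_n$. When $y_n<x_n$, the interval $J_n$ has the same right endpoint as $J_{n-1}$, and its left endpoint lies below $x_n-r_n$. The case $y_n>x_n$ is symmetric.

Property 2 follows by induction, since the median commutes with translations and is 1-Lipschitz in the maximum norm. Property 3 holds because successive moves toward a fixed point add up. ∎

**Proposition 7.** *Let $\tau_1>\dots>\tau_N>0$ and $s_n=\tau_1-\tau_n$. Let $M$ be a Brownian motion on $[0,\tau_1]$ for a filtration $(\mathcal G_s)$, with any initial law. Put $V=P(W^*(\tau_n)\le r_n,\ n\le N)$.*

*(i) If each $x_n$ is $\mathcal G_{s_n}$-measurable, then $P(|x_n-M(\tau_1)|\le r_n,\ n\le N)\le V$.*

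*(ii) If $x_n=M(s_n)$, the clipped intervals satisfy $P(M(\tau_1)\in J_N)=V$.*

*Proof.* Clip $(x_n)$. By Lemma 6(1), the event in (i) implies $M(\tau_1)\in J_N$. Define
$$e(s)=M(s)-y_n,\qquad \rho(s)=\rho_n$$
for $s\in[s_n,s_{n+1})$ when $n<N$, and for $s\in[s_N,\tau_1]$ when $n=N$. Then $M(\tau_1)\in J_N$ exactly when $|e(\tau_1)|\le\rho_N$.

Take $\operatorname{sgn}0=-1$. By Lévy's characterization, $\beta(s)=\int_0^s\operatorname{sgn}(e)\,dM$ is a standard Brownian motion. So is its reversal $W(u)=\beta(\tau_1)-\beta(\tau_1-u)$.

Apply Tanaka's formula between consecutive times $s_n$, and add the jumps. Since $\sum_{s_n>s}d_n=\rho(s)-\rho_N$, almost surely, for all $s\in[0,\tau_1]$,
$$
\begin{aligned}
|e(\tau_1)|-\rho_N={}&W(\tau_1-s)-\rho(s)\\
&+|e(s)|+\big(L(\tau_1)-L(s)\big)+\sum_{s_n>s}\big(|e(s_n)|-|e(s_n-)|+d_n\big).
\end{aligned}\tag{4}
$$
Here $L$ is the local time of $e$ at zero. It is continuous and nondecreasing, and it is constant on intervals where $e\ne0$.

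The three terms on the second line of (4) are nonnegative, the last because $|y_n-y_{n-1}|\le d_n$. Hence $M(\tau_1)\in J_N$ implies
$$W(\tau_1-s)\le\rho(s)\quad\text{for all }s\in[0,\tau_1].\tag{5}$$
Since $\rho(s)=\min\{r_n:\tau_n\ge\tau_1-s\}$, condition (5) says exactly that $W^*(\tau_n)\le r_n$ for all $n$. This proves (i).

In case (ii), we have $e(0)=0$ and $|e(s_n)|=(|e(s_n-)|-d_n)^+$. In particular, $e(s_n-)=0$ implies $e(s_n)=0$, so the zero set of $e$ is closed. Let $g$ be its largest element.

At $s=g$ the whole second line of (4) vanishes. Indeed, $e(g)=0$, no local time accrues after $g$, and every later jump of $|e|$ equals $-d_n$. Thus
$$|e(\tau_1)|-\rho_N=W(\tau_1-g)-\rho(g),$$
and (5) implies $M(\tau_1)\in J_N$. The two events therefore coincide almost surely. ∎

## 3. The Gaussian model

**Proof of Theorem 1.** It suffices to treat $N$ looks and then let $N$ increase.

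*Upper bound.* Give $\theta$ the prior $N(0,1/\kappa)$. At look $n$ the posterior mean is $\hat\theta_n=S_n/(t_n+\kappa)$, and the posterior variance is $\tau_n=1/(t_n+\kappa)$. The vector $(\hat\theta_1,\dots,\hat\theta_N,\theta)$ is a Gaussian martingale. Its increments are independent of $\hat\theta_1$ and of each other, with variances $\tau_1-\tau_2,\dots,\tau_{N-1}-\tau_N,\tau_N$.

We may therefore realize this vector as $(M(s_1),\dots,M(s_N),M(\tau_1))$, with the randomization included in $\mathcal G_0$. Each $T_n$ is then $\mathcal G_{s_n}$-measurable. Worst-case coverage is at most average coverage, so Proposition 7(i) bounds it by
$$P\big(W^*(1/(t_n+\kappa))\le r_n,\ n\le N\big).$$
As $\kappa\downarrow0$, these events decrease to the event in (3).

*Attainment.* Fix $\theta$ and put $\tau_n=1/t_n$. By time inversion, $\bar X_n=\theta+\hat B(\tau_n)$ for the Brownian motion $\hat B(u)=uB(1/u)$. The process $M(s)=\hat B(\tau_1-s)-\hat B(\tau_1)$ is a Brownian motion in its own filtration, and
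$$M(s_n)=\bar X_n-\bar X_1,\qquad M(\tau_1)=\theta-\bar X_1 .$$
Clipping commutes with translation by $\bar X_1$. So Proposition 7(ii) shows that $P_\theta(\theta\in J_N)$ equals the right side of (3). By nestedness, this is the simultaneous coverage. ∎

We also claimed strict improvement when $2\le N<\infty$. By Lemma 6(1), the clipped intervals all cover whenever the centered ones all do. Now suppose that $\bar X_1,\dots,\bar X_{N-1}$ are close to $\theta-d_N$, and that $\bar X_N>\theta+r_N$. Then $y_N$ is close to $\theta$, so the clipped sequence covers and the centered sequence fails. This event has positive probability.

**Proof of Corollary 2.** (a) Put $W(u)=uB(1/u)$. On the one-sided event, $W(u)\le h(1/u)\le h(n)$ for $0<u\le1/n$, so Theorem 1 applies.

For a mixture boundary, the one-sided bound is Ville's inequality for the martingale $\int e^{\gamma B(t)-\gamma^2t/2}\nu(d\gamma)$. For a fixed value of $h$, the defining integral is convex in $t$ and equals $1$ at $t=0$. Once it reaches $1/\alpha$, it stays at least that large. Hence $h(t)$ is nonincreasing.

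(b) By scaling, (3) equals $P(W^*(N/n)\le cN/n,\ n\le N)$. This is at least
$$P\big(W^*(1)\le c,\ \ W(u)\le cu\ \ \forall u\ge1\big),$$
and it converges to this value as the grid becomes dense. Given $W(1)=x<c$, the two conditions are independent, and each has probability $1-e^{-2c(c-x)}$. Finally,
$$\int_{-\infty}^c\phi(x)\big(1-e^{-2c(c-x)}\big)^2dx=\Phi(c)-2\Phi(-c)+e^{4c^2}\Phi(-3c).\qquad∎$$

## 4. Proof of Theorem 3

**(a)** Rescale so that $I=a=\sigma=1$ and $\theta(P_0)=0$. Let $\ell$ be the score at $0$. Fix finite times $1\le t_1<\dots<t_k\le K$, and put
$$n_j=\lfloor mt_j\rfloor,\qquad Z_{m,j}=m^{-1/2}\sum_{i\le n_j}\ell(X_i),\qquad Y_{m,j}=\sqrt m\,T_{m,n_j}.$$
Pass to a subsequence attaining the limsup. Along a further subsequence, $(Z_m,Y_m)$ converges under $P_0$ to a law $Q_0$ on $\mathbb R^k\times[-\infty,\infty]^k$.

Fix $v\in\mathbb R$. By local asymptotic normality and Le Cam's third lemma [13, Theorems 7.2 and 6.6], the limit law under $P_{v/\sqrt m}$ is
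$$dQ_v=\exp(vZ_k-v^2t_k/2)\,dQ_0 .$$
Under $Q_v$, the vector $Z$ has the law of $(vt_j+B(t_j))_{j\le k}$.

Independence is preserved by weak limits. So under $Q_0$, the increments $(Z_l-Z_j)_{l>j}$ are independent of $(Z_i,Y_i)_{i\le j}$. Consequently the conditional law of $Y_j$ given $(Z_1,\dots,Z_k,Y_1,\dots,Y_{j-1})$ depends only on $(Z_1,\dots,Z_j,Y_1,\dots,Y_{j-1})$. These conditional laws are the same under $Q_v$, because $dQ_v/dQ_0$ depends only on $Z$.

Thus $(Y_j)$ is a randomized sequence of estimators in the Gaussian model. Any infinite values can be replaced by $0$ without lowering coverage.

By contiguity, (R) holds under $P_{v/\sqrt m}$. The portmanteau theorem therefore bounds the limsup in (a) by $Q_v(|Y_j-v|\le h(t_j),\ j\le k)$, for every $v$. By Theorem 1, the infimum of this over $v$ is at most
$$P(W^*(1/t_j)\le h(t_j),\ j\le k).$$
Let the set of times increase to a dense subset of $[1,K]$. These probabilities decrease to $V_K(h)$.

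**(b)** Replace $x_n$ by $\sqrt m(x_n-\theta)/\sigma$, and rescale the radii accordingly. First let $K<\infty$. Choose a partition $1=t_1<\dots<t_k=K$, and put
$$n_j=\lfloor mt_j\rfloor,\qquad\omega_m=\max_{j\ge2}\ \max_{n_{j-1}<n\le n_j}|x_n-x_{n_j}|.$$
By nestedness, simultaneous coverage is the event $|y_{n_k}|\le\rho_{n_k}$. Call its probability $c_m$.

Let $y'$ be the final output of the $k$-step recursion with centers $x_{n_j}$ and radii $\rho_{n_j}$. Replacing $x_n$ by $x_{n_j}$ on each block and using Lemma 6(2) and (3), we get $|y_{n_k}-y'|\le\omega_m$.

Since $h$ is nonincreasing, (R) gives $\rho_{n_j}\to h(t_j)$ in probability. Hence $y'\Rightarrow Y$, where $Y$ is the output for centers $B(t_j)/t_j$ and radii $h(t_j)$. Adding a constant $b>-h(K)$ to all radii does not change the clipped centers. So Theorem 1 gives
$$F(b):=P(|Y|\le h(K)+b)=P\big(W^*(1/t_j)\le h(t_j)+b,\ j\le k\big).$$
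For small $b>0$, write $\epsilon_b=\limsup_mP(\omega_m>b)$. Then
$$F(-2b)-\epsilon_b\le\liminf_m c_m\le\limsup_m c_m\le F(2b)+\epsilon_b .$$
Refine the partition so that its mesh tends to zero. The functional limit theorem gives $\epsilon_b\to0$, and $F(\pm2b)\to V_K(h\pm2b)$.

It remains to show that $V_K(h+b)$ is continuous at $b=0$. As a function of $b$, it is the distribution function of
$$\max_{0\le u\le1}\big(W(u)-h(\min(1/u,K))\big).$$
The expression being maximized is negative at $u=0$. So if the maximum is zero, then the maximum over $[q,1]$ is zero for some rational $q>0$. The latter maximum is $W(q)$ plus an independent variable, so it has no atoms. This proves (b) for finite $K$.

Now let $K=\infty$. By Lemma 6(1), if the clipped intervals cover up to time $Lm$ and the unclipped ones cover afterwards, then the clipped intervals always cover. Use (T) and $V_L(h)\downarrow V_\infty(h)$.

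**(c)** By the portmanteau theorem, the limiting unclipped coverage is at most $P(|W(1/t)|\le h(t)\ \forall t\ge1)$. By Harris's inequality, this is at most $P(W(1/t)\le h(t)\ \forall t\ge1)^2$. That equals $V_\infty(h)^2$, since $h$ is nonincreasing. ∎

## 5. Proof of Theorem 4

### 5.1 The iterated logarithm

We need a moderate-deviation form of Chernoff's testing bound that assumes only DQM.

**Lemma 8.** *Let a one-parameter model be DQM at $\theta$, and write $p_\pm=p_{\theta\pm\delta}$. As $\delta\to0$ with $n\delta^2\to\infty$,*
$$\int\min(p_+^{\otimes n},p_-^{\otimes n})\ge\exp\big(-(I(\theta)/2+o(1))\,n\delta^2\big).$$

*Proof.* Put $\Delta=(\sqrt{p_+}-\sqrt{p_-})^2$. DQM gives $\Delta/\delta^2\to\ell_\theta^2p_\theta$ in $L^1$, where $\ell_\theta$ is the score. Therefore
$$A:=\int\sqrt{p_+p_-}=1-(I(\theta)/2+o(1))\delta^2.$$
Let $q=\sqrt{p_+p_-}/A$ and $Y=\frac12\log(p_+/p_-)$, with $Y=0$ where both densities vanish. Where $q>0$,
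$$\Delta=2Aq(\cosh Y-1),\qquad p_+-p_-=2Aq\sinh Y.$$
The first identity gives $E_qY^2=O(\delta^2)$.

Put $w(y)=|\sinh y-y|/(\cosh y-1)$, with $w(0)=0$ and $w(\pm\infty)=1$. This function is bounded and continuous. Since $\int(p_+-p_-)=0$,
$$2A\,|E_qY|\le\int w(Y)\,\Delta=o(\delta^2).$$
The last step uses the $L^1$ convergence above and the fact that $Y\to0$ in $P_\theta$-probability.

By Jensen's inequality,
$$\int\min(p_+^{\otimes n},p_-^{\otimes n})=A^nE_qe^{-|Y_1+\dots+Y_n|}\ge A^n\exp\Big(-n|E_qY|-\sqrt{nE_qY^2}\Big),$$
and the lemma follows. ∎

**Proof of Theorem 4(a).** First let $d=1$ and $v=1$, with $\Theta$ an interval. Suppose the claim fails. By countable additivity, we can find constants $c,I_0>0$ with $c^2I_0<1$, an integer $m\ge3$, and a Borel set $G$ with compact closure in $\Theta$, as follows. The model is DQM on $G$ with $I\le I_0$, and
$$a:=\int_GP_\theta\big(|T_n-\theta|<c\sqrt{2\log\log n/n}\ \ \forall n\ge m\big)\,d\theta>0 .$$
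Let $H\subset\Theta$ be a bounded open interval containing the closure of $G$.

Put $n_k=k!$ and $\delta_k=c\sqrt{2\log\log n_k/n_k}$. Then
$$n_k\delta_k^2/2\sim c^2\log k,\qquad n_{k-1}\delta_k^2\to0.$$
Define
$$C_k=\bigcap_{j=m}^k(T_{n_j}-\delta_j,\,T_{n_j}+\delta_j),\qquad e_k(\theta)=P_\theta(\theta\in C_{k-1}\setminus C_k).$$
These events are disjoint in $k$, so
$$\sum_{k>m}\int_He_k(\theta)\,d\theta\le|H|.\tag{6}$$
We will contradict (6).

*Step 1: the parameter is rarely near an endpoint of $C_{k-1}$.* For $\theta\in G$ and fixed $b\in\mathbb R$, DQM and $n_{k-1}\delta_k^2\to0$ give
$$\big\|P_{\theta+b\delta_k}^{\otimes n_{k-1}}-P_\theta^{\otimes n_{k-1}}\big\|_{TV}\to0.\tag{7}$$
Let $Y_k$ be any statistic of the first $n_{k-1}$ observations. Fix an integer $j$. By (7), dominated convergence and a change of variables,
$$\int_GP_\theta(|Y_k-\theta|\le\delta_k)\,d\theta\le\int_HP_\theta(|Y_k-\theta+3j\delta_k|\le\delta_k)\,d\theta+o(1).$$
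The events on the right are disjoint for $j=1,\dots,N$. So the limsup of the left side is at most $|H|/N$ for every $N$, and is therefore zero.

Apply this to both endpoints of $C_{k-1}$. Let $D_k(\theta)$ be the event that $\theta-\delta_k$ and $\theta+\delta_k$ both lie in $C_{k-1}$. We obtain
$$\liminf_k\int_GP_\theta(D_k(\theta))\,d\theta\ge a.\tag{8}$$

*Step 2: the next block makes an error.* The open interval $C_k$ has length at most $2\delta_k$. So on $D_k(\theta)$, at least one of the points $\theta\pm\delta_k$ lies in $C_{k-1}\setminus C_k$.

Write $P_\pm=P_{\theta\pm\delta_k}$ and $n'=n_k-n_{k-1}$. The event $D_k(\theta)$ does not involve the last $n'$ observations. A minimum of products is at least the product of the minima, so
$$e_k(\theta+\delta_k)+e_k(\theta-\delta_k)\ge\big(P_+^{\otimes n_{k-1}}\wedge P_-^{\otimes n_{k-1}}\big)(D_k(\theta))\int\min(p_+^{\otimes n'},p_-^{\otimes n'}).$$
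Fix $\theta\in G$. By (7), the first factor is at least $P_\theta(D_k(\theta))-o(1)$. By Lemma 8, the second is at least $k^{-c^2I_0+o(1)}$, which eventually exceeds $1/k$. Thus
$$\Big(P_\theta(D_k(\theta))-k\big[e_k(\theta+\delta_k)+e_k(\theta-\delta_k)\big]\Big)^+\to0\qquad(\theta\in G).$$
Dominated convergence and (8) now give $\liminf_k2k\int_He_k\ge a$. This contradicts (6).

For general $d$, take a rational vector $w$ with $v^\top w\neq0$. Apply the scalar result on almost every line parallel to $w$, and use Fubini's theorem. This gives the lower bound $|v^\top w|/\sqrt{w^\top I(\theta)w}$ for almost every $\theta$. Its supremum over rational $w$ is $\sqrt{v^\top I(\theta)^{-1}v}$. ∎

### 5.2 The integral test

We use the Skorokhod embedding for martingales [7, Theorem A.1]. A centered martingale whose differences $D_k$ have bounded fourth moments can be realized in law as $(B(\zeta_n))$, with $0=\zeta_0\le\zeta_1\le\cdots$. In a suitable filtration, $\zeta_k-\zeta_{k-1}$ has the same conditional mean as $D_k^2$, and it has bounded second moments. The strong law for martingales then gives
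$$\zeta_n=\sum_{k\le n}D_k^2+o(n^{3/4})\quad\text{a.s.}\tag{9}$$

We also use Kolmogorov's test. If $\psi$ is as in Theorem 4(b), then almost surely $B(s)>\sqrt s\,\psi(s)$ for arbitrarily large $s$.

**Proof of Theorem 4(b).** Let $\eta$ be uniform on a compact subinterval $[\eta_0,\eta_1]$ of the parameter space. We work under the joint law of $\eta$ and the data. Implied constants may be random.

Let $\hat\sigma_n$ be the sample standard deviation, and put
$$r_n=(\hat\sigma_n+n^{-1/3})\,\psi(n)/\sqrt n.$$
Almost surely $\hat\sigma_n=\sigma+o(n^{-1/3})$. So it suffices to show, for each $m\ge2$, that the event $E_m=\{|T_n-\mu|\le r_n\ \forall n\ge m\}$ is null.

*Step 1: a discrete form of (4).* Clip $(T_n)_{n\ge m}$ with these radii. Put $\xi_k=\operatorname{sgn}(\bar X_{k-1}-y_{k-1})$ for $k>m$, and $\xi_k=1$ for $k\le m$. These signs are predictable. For $k>m$,
$$|\bar X_k-y_k|\ge\xi_k(\bar X_k-y_k)\ge|\bar X_{k-1}-y_{k-1}|+\xi_k(\bar X_k-\bar X_{k-1})-d_k .$$
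On $E_m$, Lemma 6(1) gives $|y_N-\mu|\le\rho_N$. Summing the last display, we find that on $E_m$, for $N>n\ge m$,
$$\sum_{k=n+1}^N\frac{\xi_k(X_k-\bar X_{k-1})}k\le r_n+|\bar X_N-\mu|.\tag{10}$$

*Step 2: a martingale.* Let $\pi_n$ be the posterior density of $\eta$, and let $\hat\mu_n$ be the posterior mean of $\mu$. Integrating $\pi_n'=n(\bar X_n-\Lambda')\pi_n$ gives
$$\bar X_n-\hat\mu_n=(\pi_n(\eta_1)-\pi_n(\eta_0))/n .$$
The right side is almost surely exponentially small. This is because the normalized log likelihood converges uniformly to a strictly concave function with an interior maximum.

The variables $D_k=\xi_k(X_k-\hat\mu_{k-1})$ are martingale differences in the filtration of the data and the randomization. They have bounded fourth moments. Since $\hat\mu_k=\mu+O(k^{-1/3})$, the law of the iterated logarithm for $\sum(X_k-\mu)^2$ gives
$$\sum_{k\le n}D_k^2=\sigma^2n+o(n^{3/4})\quad\text{a.s.}\tag{11}$$
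Let $N\to\infty$ in (10). Almost surely on $E_m$,
$$\sum_{k>n}\frac{D_k}k\le\sigma(1+n^{-1/4})\frac{\psi(n)}{\sqrt n}\quad\text{for all large }n.\tag{12}$$
By (11), $\sigma$ is a function of the sequence $(D_k)$. So the probability of (12) depends only on the law of that sequence, and we may compute it in the embedding.

*Step 3: the event (12) is null.* Write $U_n=\sum_{k\le n}D_k$. By (9), (11) and the usual bound on Brownian increments, $U_{\lfloor t\rfloor}=B(\sigma^2t)+O(t^{2/5})$. Summation by parts gives
$$\sum_{k>n}\frac{D_k}k=\int_n^\infty\frac{U_{\lfloor t\rfloor}}{t^2}\,dt-\frac{U_n}n=\frac{\tilde B(\sigma^2n)}n+O(n^{-3/5}),$$
where
$$\tilde B(s)=s\int_s^\infty\frac{B(u)}{u^2}\,du-B(s)=s\int_s^\infty\frac{dB(u)}u .$$
This centered Gaussian process has covariance $\min(s,s')$, so it is a Brownian motion.

Let $C=1/\min_{[\eta_0,\eta_1]}\Lambda''$. Interpolating between the times $\sigma^2n$, we see that (12) implies
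$$\tilde B(s)\le\sqrt s\,(1+s^{-1/11})\,\psi(Cs)\quad\text{for all large } s.$$
For large $s$ put $\psi_0(s)=\min(\psi(Cs),2\sqrt{\log\log s})$ and $\psi_1=\psi_0+1/\psi_0$. Together with the law of the iterated logarithm, the last display gives $\tilde B(s)\le\sqrt s\,\psi_1(s)$ for all large $s$.

The function $\psi_1$ is nondecreasing. Since $xe^{-x^2/2}$ decreases on $[1,\infty)$,
$$\psi_1(s)e^{-\psi_1(s)^2/2}\ge e^{-3/2}\psi(Cs)e^{-\psi(Cs)^2/2}.$$
So Kolmogorov's integral diverges for $\psi_1$, and (12) has probability zero. ∎

## 6. Proof of Theorem 5

For $a\ge0$ put
$$q_a(K)=P(B(t)\le z\sqrt t+a,\ 1\le t\le K).$$
The process $e^{-s/2}B(e^s)$ is a stationary Ornstein–Uhlenbeck process. The spectral expansion of its killed semigroup gives $q_0(K)=K^{-\lambda+o(1)}$.

Shifting $(B(t))_{t\ge1}$ by a constant changes its law by a density that depends only on $B(1)$ and has all moments. Hölder's inequality gives $q_0\le q_a\le C_{a,p}\,q_0^{1/p}$ for every $p>1$. Hence
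$$q_a(K)=K^{-\lambda+o(1)}\quad\text{for each fixed }a\ge0.\tag{13}$$

*Lower bound.* Start clipping the sample mean at time $\lceil\varepsilon n\rceil$. At most $\varepsilon n$ misses can occur before then. Theorem 1, scaling and Harris's inequality give
$$p_n(\varepsilon)\ge P\big(W^*(u)\le z\sqrt u,\ 1\le u\le1/\varepsilon\big)\ge P(W^*(1)\le z)\,q_0(1/\varepsilon).$$

*Upper bound.* Put $b=\lfloor\varepsilon n\rfloor$. Given any estimators $(T_k)$, let $T_k'$ be the median of $T_{k-2b},\dots,T_k$, for $3b\le k\le n$. Suppose there are at most $b$ misses in total. Then a majority of these $2b+1$ values lie within $z/\sqrt{k-2b}$ of $\theta$, and so does $T_k'$.

Apply Theorem 1 to $(T'_k)$, and then use $W\le W^*$ and time inversion. This gives
$$p_n(\varepsilon)\le P\big(B(k)\le zk/\sqrt{k-2b},\ \ 3b\le k\le n\big).$$
Rescale time by $b$, and note that $t/\sqrt{t-2}\le\sqrt t+2$ for $t\ge3$. Letting $n\to\infty$,
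$$\limsup_np_n(\varepsilon)\le P\big(B(t)\le z\sqrt t+2z,\ 3\le t\le1/\varepsilon\big)=q_{2z/\sqrt3}\big(1/(3\varepsilon)\big).$$
By (13), the two bounds have the same exponent $\lambda$.

*Conventional intervals.* Put $K=1/\varepsilon$. By scaling, $P(Z(1)\ge1-\varepsilon)$ is the probability that $\{t\le K:|B(t)|>z\sqrt t\}$ has measure at most $1$. On that event, every interval $[t-2,t]\subset[0,K]$ contains a time $s$ with $|B(s)|\le z\sqrt s$.

Fix $\gamma\in(0,1)$. Outside an event of probability at most $CKe^{-K^\gamma/C}$, the oscillation of $B$ on each such interval is at most $K^{\gamma/2}$. For large $K$ it follows that $|B(t)|\le z\sqrt t+K^{\gamma/2}$ throughout $[K^\gamma,K]$. Scaling and Harris's inequality give
$$P(Z(1)\ge1-\varepsilon)\le q_1(K^{1-\gamma})^2+CKe^{-K^\gamma/C}.$$
Apply (13) and let $\gamma\downarrow0$. ∎

## 7. Scope

The finite-sample formula (3) is for Gaussian data with known variance. For other data, Lemma 6 shows that clipping preserves every existing time-uniform guarantee, but the gain is quantified here only asymptotically. Theorems 1 and 3 concern guaranteed widths; expected width is a different criterion. The exact analogue of (3) for Euclidean balls in dimension $d\ge2$ is not settled here, because the reduction to nested sets in Lemma 6 is specific to intervals.
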